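# The gap conjecture for maximal cliques in Paley graphs of square order

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that the Paley graph of order $q^2$ has no maximal clique of size strictly between $(q+3)/2$ and $q$. We prove this for every odd prime $q$ and for all but finitely many odd prime powers $q$. For large non-prime $q$ we classify all cliques with at least $(q+1)/2$ vertices. The method adapts Ball and Vilar's analysis of Hermitian self-orthogonal Reed–Solomon codes.

## 1. Introduction

Let $q=p^e$ be odd and let $m\ge2$ divide $q+1$. The graph $GP(q^2,m)$ has vertex set $\mathbb F_{q^2}$, and two vertices are adjacent when their difference is a nonzero $m$-th power. The Paley graph is $P(q^2)=GP(q^2,2)$. A *line* is a set $\alpha\mathbb F_q+\beta$ with $\alpha\neq0$. The line through two adjacent vertices is a clique.

### Previous results

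Blokhuis [4] proved that the maximum cliques of $P(q^2)$ are lines, and Sziklai [14] proved the same for $GP(q^2,m)$. See [1, 16] for extensions.

Two other families of large maximal cliques of $P(q^2)$ are known.

* **Type I** (Baker, Ebert, Hemmeter and Woldar [2]). Take $z\notin\mathbb F_q$ and all its neighbours in $\mathbb F_q$. Add $z^q$ if $q\equiv3\pmod 4$.
* **Type II** (Kiermaier and Kurz [11]; Goryainov, Kabanov, Shalaginov and Valyuzhenich [8]). Take $\{w\zeta:\zeta^{(q+1)/2}=1\}$, where $w\ne0$ is a square if and only if $q\equiv3\pmod4$. Add $0$ if $q\equiv 3\pmod 4$.

We use the same names for their images under the automorphisms $x\mapsto\alpha x+\beta$, where $\alpha$ is a nonzero square. Both types have size $(q+1)/2$ if $q\equiv1\pmod 4$, and $(q+3)/2$ if $q\equiv3\pmod4$.

Baker et al. conjectured in 1996 that their cliques are the second largest maximal cliques. The conjecture appears in three forms of increasing strength [2, 8, 9, 11]; see also [5, 6].

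* **Gap.** No maximal clique has size strictly between $(q+3)/2$ and $q$.
* **Size.** The second largest maximal cliques have the size of types I and II.
* **Uniqueness.** For $q\ge25$, they are all of type I or II.

The evidence has been computational. For example, the size conjecture was checked for $q\equiv3\pmod4$, $q<200$, in [11].

The best general theorem is Sziklai's [14]: for $m\ge3$, a clique of $GP(q^2,m)$ with more than $q-(1-1/m)\sqrt q$ vertices lies in a line. It rests on Szőnyi's method [15], which tolerates a larger deficiency for prime $q$ but needs fewer than $(q+1)/2$ directions. Goryainov, Shalaginov and Yip [9] improve the bound for $m>\sqrt q$. They note that for $m=2$ even the threshold $q-\sqrt q/2$ is not known. They also propose the threshold $q/m+O(1)$, and show that it fails for some non-prime $q$.

### New results

**Theorem 1.** Let $q$ be an odd prime and let $m\ge2$ divide $q+1$. Every clique of $GP(q^2,m)$ with more than $(q+1)/m+1$ vertices lies in a line.

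This is sharp whenever $h=(q+1)/m$ is even and at least $4$, since the $h$-th roots of unity together with $0$ then form a clique [9].

**Theorem 2.** There is an absolute constant $q_0$ such that the following holds for every odd non-prime prime power $q>q_0$. Every clique of $P(q^2)$ with at least $(q+1)/2$ vertices is contained in a line, or in a clique of type I or II.

**Corollary.**

1. The gap conjecture holds for all odd primes and for all but finitely many odd prime powers.
2. The size conjecture holds for all primes $q\equiv3\pmod 4$, $q\geq 7$.
3. The size and uniqueness conjectures hold for all sufficiently large non-prime $q$.

We have not computed $q_0$, and we do not treat non-prime $q\le q_0$. For prime $q$ we do not prove uniqueness. For primes $q\equiv1\pmod4$ we do not exclude maximal cliques of size exactly $(q+3)/2$.

### Method

Ball and Vilar [3] describe Rains' puncture code [12] of a Reed–Solomon code by means of polynomials $g+g^q$ with $g$ of small degree. Their extremal polynomial for odd $q$ is built from $X^{(q+1)/2}$. They control the supports of codewords with multipliers found by counting dimensions, and by applying Frobenius to move the digits of exponents.

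A clique $A$ lies in the zero set of $g+g^q$ for every $g=\epsilon(X-a)^{(q+1)/2}$, where $a\in A$ and $\epsilon^q=-\epsilon$. Hence a certain subcode of a Reed–Solomon code on $A$ equals its own conjugate. For prime $q$ this quickly gives Theorem 1. Otherwise we rotate digits by Frobenius when $p$ is large (§3), and apply multipliers to a word of a puncture code when $p$ is bounded (§4).

We also use the submodularity behind Hamidoune's isoperimetric method, in the linear form of [13], and a Cayley–Bacharach argument in the spirit of [7]. The weights $c$ in §2 also appear in the Stepanov argument of Hanson and Petridis [10].

## 2. A self-conjugate code, and the prime case

Let $k=\overline{\mathbb F}_p$. For $A\subseteq\mathbb F_{q^2}$ we work in the algebra $k^A$ of functions on $A$, with the bilinear form $\sum_{a\in A}f(a)g(a)$. Let $x$ be the function $a\mapsto a$, and put
$$x_i=x^{p^i}\quad(i \bmod 2e),\qquad y=x_e=x^q.$$
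Write $[f]_t=\operatorname{span}(1,f,\dots,f^t)$. A product of subspaces means the span of the products of their elements.

The map $f\mapsto f^p$ is a semilinear automorphism of $k^A$. It therefore preserves dimensions, products and orthogonal complements of subspaces. Write $\bar f=f^q$. A subspace $Z$ spanned by $\mathbb F_q$-valued functions satisfies $\bar Z=Z$.

**Lemma 3.** Let $h=(q+1)/m$, and let $A$ be a clique of $GP(q^2,m)$ with $|A|\ge h$. Put
$$V=\operatorname{span}\{x^j:0\le j\le h,\ p\nmid\tbinom hj\},\qquad V'=\operatorname{span}\{x^j:0\le j<h,\ p\nmid\tbinom hj\}.$$
Then $\bar V=V$ and $\bar V'=V'$.

*Proof.* An element $u\ne0$ of $\mathbb F_{q^2}$ is an $m$-th power exactly when $u^{h(q-1)}=1$, that is, when $u^h\in\mathbb F_q$. So for each $a\in A$ the function $g_a=(x-a)^h\in V$ is $\mathbb F_q$-valued.

Fix $0\le j<h$. By Vandermonde there are $\lambda_a\in k$ with $\sum_a\lambda_aa^i=\delta_{ij}$ for $0\le i<h$. Then
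$$\sum_a\lambda_ag_a=(-1)^j\tbinom hjx^{h-j}+\text{constant},$$
and $\sum_a\lambda_a=0$ if $j\ge1$. Hence $V$ is spanned by $1$ and the $g_a$, while $V'$ is spanned by $1$ and the differences $g_a-g_{a'}$. ∎

**Proof of Theorem 1.** Put $h=(q+1)/m$. It suffices to show that every clique $A$ with exactly $h+2$ vertices lies in a line. Since $h<p$, we have $V=[x]_h$ and $V'=[x]_{h-1}$.

Let $c(a)=\prod_{a'\in A\setminus\{a\}}(a-a')^{-1}$. Lagrange interpolation gives $\sum_ac(a)a^j=0$ for $0\le j\le h$. Comparing dimensions,
$$V^\perp=\operatorname{span}(c),\qquad V'^\perp=\operatorname{span}(c,cx).$$
Both spaces are self-conjugate by Lemma 3. So $\bar c$ is a nonzero multiple of $c$, and $\bar c\,y\in\operatorname{span}(c,cx)$.

As $c$ vanishes nowhere, $y=\alpha x+\beta$ for some constants $\alpha,\beta$. Thus $(a-a')^{q-1}=\alpha$ for all distinct $a,a'\in A$. The ratio of any two such differences therefore lies in $\mathbb F_q$, and $A$ lies in a line. ∎

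**Notation for the rest of the paper.** From now on $m=2$ and $e\ge2$. Put
$$h=\frac{q+1}2,\qquad d=\frac{p-1}2,\qquad D=d+1.$$
The base-$p$ digits of $h$ are $d+1,d,\dots,d$, starting from the lowest. By Lucas' theorem,
$$V=[x_0]_{d+1}[x_1]_d\cdots[x_{e-1}]_d. \tag{1}$$
We say that $a\in\mathbb F_{q^2}$ *lies on* a curve $\Gamma\subset k^2$ if $(a,a^q)\in\Gamma$. The main step towards Theorem 2 is the following.

**Proposition 4.** There are absolute constants $\delta,\beta>0$ such that, for all sufficiently large non-prime $q$, every clique $A$ of $P(q^2)$ with $|A|=h$ has at least $\delta q$ points on an irreducible curve of degree at most $\beta$.

In §3 we prove this for all $e\ge2$ and $p\ge p_0$, where $p_0$ is absolute. In §4 we prove it for each fixed $p$ and all large $e$, with constants depending on $p$. Applying §4 to the finitely many $p<p_0$ gives the proposition.

In both sections $|A|=h$, and we translate $A$ so that $0\notin A$. Then every $x_i$ is a unit of $k^A$.

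## 3. Large characteristic

In this section all implied constants are absolute, and $p$ is sufficiently large. Put $\omega=D^{e-1}$ and $z=x_{e-1}$.

For $0\le t\le2d$, let $\mathbf U_t$ be the space of polynomials in $k[X_0,\dots,X_{e-1}]$ of degree at most $t$ in $X_{e-1}$ and at most $d$ in each other variable. It has dimension $(t+1)\omega$. Let $U_t\subseteq k^A$ be its image under $X_i\mapsto x_i$. Uniqueness of base-$p$ expansions gives the following.

**(Z)** A nonzero polynomial of degree less than $p$ in each $X_i$, and at most $t$ in $X_{e-1}$, vanishes at fewer than $(t+1)q/p$ points of $A$.

Put $U=U_d$. Its monomials are distinct powers $x^j$ with $j<h$, so $\dim U=D\omega$. By (1) and Lemma 3,
$$U\text{ and }\bar U\text{ are subspaces of }V\text{ of codimension at most }\omega. \tag{2}$$

### Step 1: evaluation is nearly injective

We claim that
$$\dim U_t\ge(t+1)\omega-5\omega\qquad(0\le t\le2d). \tag{3}$$
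This bounds the kernel of $\mathbf U_t\to U_t$, so it suffices to treat $t=2d=p-1$.

We have $U_{2d}=U+z^dU$ and $V[z]_d=V+z^dV$. By (2),
$$\dim U_{2d}\ge\dim V[z]_d-2\omega\ge\dim\bar U[z]_d-2\omega .$$
Raising to the power $p^{e+1}$ maps $\bar U[z]_d=\prod_{i=e-1}^{2e-1}[x_i]_d$ onto $\prod_{i=0}^{e}[x_i]_d=U[y]_d$. Using (2) again,
$$\dim U[y]_d\ge\dim(U+y^dU)\ge\dim(V+y^dV)-2\omega\ge\dim(\bar U+y^d\bar U)-2\omega .$$
Finally, $\bar U+y^d\bar U$ is the conjugate of $U+x^dU$. The latter is spanned by $p\omega$ powers $x^j$ with distinct exponents $j\le h-1+d$. Those with $j<h$ are independent, so its dimension is at least $p\omega-d\ge p\omega-\omega$. This proves (3).

### Step 2: concavity

For a unit $\eta\in k^A$ and a subspace $Z$, put
$$\partial_\eta Z=\dim(Z+\eta Z)-\dim Z\ge0 .$$
This is the codimension of $\{v\in Z:\eta v\in Z\}$ in $Z$. It is unchanged when $Z$ is multiplied by a unit. It changes by at most $c$ when $Z$ is replaced by a subspace of codimension $c$. The dimension formula for sums and intersections gives
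$$\partial_\eta(Z\cap Z')+\partial_\eta(Z+Z')\le\partial_\eta Z+\partial_\eta Z'.$$

Let $0\le s\le t$ and $t+s\le2d$. Then $U_t+z^sU_t=U_{t+s}$. By (3), $U_t\cap z^sU_t$ contains $z^sU_{t-s}$ with codimension at most $10\omega$. Hence
$$\partial_\eta U_{t-s}+\partial_\eta U_{t+s}\le2\,\partial_\eta U_t+10\omega. \tag{4}$$
Also $\dim\bar U[y]_j\le(D+j)\omega$, so $\partial_{y^j}\bar U\le j\omega$. By (2),
$$\partial_{y^j}U\le(j+2)\omega. \tag{5}$$

### Step 3: $y$ is a rational function of bounded degree

Let $t_0=\lfloor p/4\rfloor-1$. Inequality (4) with $t=d$ and $s=d-t_0$, together with (5), gives $\partial_yU_{t_0}=O(\omega)$. Evaluation is injective on $\mathbf U_{t_0}$. So there is a subspace $\mathbf M\subseteq\mathbf U_{t_0}$ of codimension $O(\omega)$, and an injective linear map $\Phi:\mathbf M\to\mathbf U_{t_0}$, such that $\Phi(v)=yv$ on $A$.

For $v,v'\in\mathbf M$, the polynomial $v\Phi(v')-v'\Phi(v)$ vanishes on $A$. It has degree at most $p-1$ in each variable and at most $2t_0$ in $X_{e-1}$. By (Z) it is zero. Hence there are coprime nonzero polynomials $f,g$ such that every $v\in\mathbf M$ has the form
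$$v=fu,\qquad\Phi(v)=gu$$
for some polynomial $u$.

Put $n_i=\max(\deg_{X_i}f,\deg_{X_i}g)$ and $S=\sum_in_i$. Counting monomials, and using $1-\lambda\le\exp(-\lambda)$ in each variable, gives
$$\dim\{u:f^ju,\ g^ju\in\mathbf U_t\}\le\exp(-jS/D)\dim\mathbf U_t\qquad(t\le d,\ j\ge1). \tag{6}$$
Since $\dim\mathbf M\ge(1-O(1/p))\dim\mathbf U_{t_0}$, the case $j=1$ shows that $S=O(1)$.

As $\mathbf M$ has codimension $O(\omega)$, it contains a nonzero $v=fu\in\mathbf U_t$ with $t=O(1)$. We have $u\cdot(yf-g)=0$ on $A$. Applying (Z) to $u$, we obtain
$$yf=g\ \text{ on a set }A'\subseteq A\text{ with }|A'|\ge h-O(q/p). \tag{7}$$

### Step 4: the degree is at most one

Let $j$ be a large absolute constant, chosen before $p_0$. Put $\eta=y^j$ and $s=\lfloor d/5\rfloor$. Inequality (4) with $t=d+s$ gives $\partial_\eta U_{d+s}\ge\frac12\partial_\eta U-5\omega$. Then (4) with $t=d$, and (5), give
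$$\partial_\eta U_{d-s}\le\tfrac32\,\partial_\eta U+15\omega\le\left(\tfrac32j+18\right)\omega. \tag{8}$$

Now consider $\mathbf T=f^j\mathbf U_{d-s}+g^j\mathbf U_{d-s}$. By (Z), a nonzero element of $\mathbf T$ has at most $(2/5+O(j/p))q$ zeros on $A$. This is less than $|A'|$, so evaluation on $A'$ is injective on $\mathbf T$. By (7), the image is the restriction to $A'$ of $f^j(U_{d-s}+\eta U_{d-s})$. Hence
$$\dim(U_{d-s}+\eta U_{d-s})\ge\dim\mathbf T.$$

Since $f$ and $g$ are coprime, (6) bounds the dimension of $f^j\mathbf U_{d-s}\cap g^j\mathbf U_{d-s}$. Also $\dim U_{d-s}=\dim\mathbf U_{d-s}\ge\frac45D\omega$. Therefore
$$\partial_\eta U_{d-s}\ge\tfrac45D\omega\,\bigl(1-\exp(-jS/D)\bigr).$$
If $S\ge2$, the right side is at least $(\frac85j-O(j^2/p))\omega$. This contradicts (8) for $j=200$ and large $p$. So $S\le1$.

Thus $f$ and $g$ have degree at most one in a single variable $X_i$, and involve no other. By (7), the value of $x_i$ at each point of $A'$ is a root of the nonzero polynomial $T^{p^{e-i}}f(T)-g(T)$. These values are distinct, so $|A'|\le p^{e-i}+1$. This forces $i=0$.

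So $A'$ lies on the irreducible curve $Yf(X)=g(X)$, of degree at most $2$. This proves Proposition 4 for $p\ge p_0$. ∎

## 4. Fixed characteristic

We first record a multiplier lemma. Bidegrees are compared componentwise.

**Lemma 5.** Let $B\subset k^2$ be finite, and let $\gamma:B\to k^*$ be orthogonal to every polynomial of bidegree at most $(C,r)$. Let $\kappa\le C/2$ and $\tau\le r/2$ be positive integers with $\kappa r/2\ge|B|$ and $\tau C/2\ge|B|$. Then some nonzero polynomial of bidegree at most $(\kappa,\tau)$ vanishes on $B$.

*Proof.* By counting coefficients, there are nonzero $K_1,K_2$ vanishing on $B$, of bidegrees at most $(\kappa,\lfloor r/2\rfloor)$ and $(\lfloor C/2\rfloor,\tau)$. Write $K_i=KH_i$ with $H_1,H_2$ coprime. Then $K$ has bidegree at most $(\kappa,\tau)$.

Let $\Delta_i$ be the bidegree of $H_i$. The scheme $T=\{H_1=H_2=0\}\subset\mathbb P^1\times\mathbb P^1$ is finite, and it contains every point of $B$ where $K\ne0$. Suppose that $P$ is such a point. The Koszul sequence
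$$0\to\mathcal O\to\mathcal O(\Delta_1)\oplus\mathcal O(\Delta_2)\to\mathcal I_T(\Delta_1+\Delta_2)\to0$$
gives $H^1(\mathcal I_T(\Delta_1+\Delta_2))=0$, because $H^1(\mathcal O(\Delta_i))=H^2(\mathcal O)=0$.

So some polynomial $F$ of bidegree at most $\Delta_1+\Delta_2$ is nonzero at $P$ and zero at the other points of $T$. The product $KF$ has bidegree at most $(C,r)$, and on $B$ it is nonzero only at $P$. This contradicts orthogonality. Hence $K$ vanishes on $B$. ∎

Now fix $p$. Implied constants in this section depend only on $p$. Put
$$r=\lfloor q/(5p^2)\rfloor,\qquad\kappa=12p^2.$$
Choose an integer $C$ large in terms of $p$, then an integer $L$ large in terms of $p$ and $C$. Let $e$ be large in terms of all of these. Put $\tau=\lceil2q/C\rceil$. By the choice of $C$, each quantity $O(\tau)$ below is as small a fraction of $r$ as we wish.

### Step 1: a word of the puncture code

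By Lemma 3 and (1), $V$ is spanned by powers $y^{j'Q+j''}$, where $Q=q/p^2$, the integer $j'$ takes $D^2$ values, and $0\le j''\le(Q+1)/2$. Since $(Q+1)/2+2r<Q$,
$$\dim V[y]_{2r}\le D^2Q\le4q/9 .$$
So $(V[y]_{2r})^\perp$ has dimension at least $q/18$. It therefore contains a function $\gamma_0$ with at least $q/18$ nonzero values. From now on we use the description (1) of $V$ in terms of $x$.

### Step 2: enlarging two digits

Define $Z_0=[y]_r$ and
$$Z_{i+1}=Z_i\,[x_i]_1\,[x_{e-2L+i}]_1\qquad(0\le i<L).$$
For some $i<L$ we have $\dim Z_{i+1}-\dim Z_i\le h/L$. Fix this $i$, and put
$$\xi=x_i,\qquad\xi'=x_{e-2L+i},\qquad s=e-2L-i,\qquad s'=2L-i .$$
Note that $y=\xi'^{\,p^{s'}}$ and $s'>L$.

On $f\in Z_0$ impose the conditions $f\xi^u\xi'^v\in Z_i$ for $0\le u,v\le C$, in order of increasing $u+v$. The earlier conditions already place $f\xi^u\xi'^v$ in $Z_{i+1}$, so each condition costs at most $h/L$ dimensions. The solutions form a subspace of $Z_0$ of codimension at most $(C+1)^2h/L\le r$. Let $f$ be a nonzero solution. It has at most $r\le q/36$ zeros on $A$.

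Put $\gamma=f\gamma_0$, and let $B$ be its support. Then $|B|\ge q/36$, and
$$\gamma\ \perp\ [y]_r\,[\xi]_C\,[\xi']_C\prod_{l=1}^{s-1}[\xi^{p^l}]_d\prod_{l=1}^{s'-1}[\xi'^{\,p^l}]_d . \tag{9}$$
Indeed, $f[\xi]_C[\xi']_C\subseteq Z_i$. The two products in (9) involve distinct $x_j$ with $j<e$, none of which was used to build $Z_i$. So $f$ times the space in (9) lies in $V[y]_{2r}$.

### Step 3: a curve through many points of $B$

Apply Lemma 5 to the images of $B$ under the injective maps $(\xi,y)$ and $(\xi',y)$. We obtain nonzero polynomials $K(X,Y)$ and $K'(X',Y)$, of bidegree at most $(\kappa,\tau)$, with
$$K(\xi,y)=K'(\xi',y)=0\quad\text{on }B.$$
Let $\ell(Y)$ be the product of their leading coefficients in $X$ and $X'$. Then $\deg\ell\le2\tau$. Consider the reduced variety
$$\mathcal Y=\{(X,X',Y):K=K'=0,\ \ell(Y)\ne0\}.$$
It is cut out by two equations, and the fibres of $Y$ on it have at most $\kappa^2$ points. Thus it has at most $\kappa^2$ components, and each is a curve on which $Y$ is nonconstant.

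On the smooth projective models of these components, the degrees of $Y$ sum to at most $\kappa^2$. Each of $X,X'$ has degree at most $\kappa\tau$ on each component. For example, if $X$ is nonconstant, then $Y$ has degree at most $\tau$ over $k(X)$, and $X'$ has degree at most $\kappa$ over $k(X,Y)$.

Put $\theta=X+cX'$ with $c\in k$. For all but finitely many $c$, the map $(\theta,Y)$ is injective on the geometric generic fibre of $Y$. For all but finitely many $c$ it is also separable on every component, because one of $dX,dX',dY$ is nonzero there. Fix $c$ with both properties. Then $(\theta,Y)$ maps the components birationally onto distinct plane curves.

Let $\Gamma\subset\mathbb P^1\times\mathbb P^1$ be the reduced union of the closures of these curves and the lines $\ell(Y)=0$. The map $(\xi+c\xi',y)$ embeds $B$ in $\Gamma$. The bidegree $(\nu,\mu)$ of $\Gamma$ satisfies $\nu\le\kappa^2$ and $\mu=O(\tau)$. By the genus formula, $\Gamma$ has at most $\nu\mu=O(\tau)$ singular points. At most $2\tau$ points of $B$ lie on the added lines.

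So some component of $\Gamma$ coming from $\mathcal Y$ has the following property. The set $B'$ of points of $B$ that lie on it and are smooth on $\Gamma$ has size
$$n\ge q/(72\kappa^2).$$
Let $\mathcal K$ be the smooth projective model of this component, and regard $B'$ as a subset of $\mathcal K$. On $B'$ the rational functions $X,X',Y$ take the values $\xi,\xi',y$. Put $\sigma=\deg X$ and $\sigma'=\deg X'$. Both functions are injective on $B'$, so
$$1\le\sigma,\sigma'\le\kappa\tau.$$

### Step 4: the curve has bounded degree

For a divisor $E$ on $\mathcal K$, let $\Omega(E)$ be the space of rational differentials with divisor at least $-E$. By Riemann–Roch, $\dim\Omega(E)=\deg E+g_{\mathcal K}-1$ whenever $\deg E>0$.

For a nonconstant function $\varphi$ we have $\Omega(E)\cap\varphi\,\Omega(E)=\Omega(E-(\varphi)_0)$. Counting dimensions gives Castelnuovo's pencil trick:
$$\Omega(E)+\varphi\,\Omega(E)=\Omega(E+(\varphi)_\infty)\qquad\text{if }\deg E>\deg\varphi. \tag{10}$$

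Put $b=\lfloor r/2\rfloor$ and $E_0=(\theta)_\infty+b\,(Y)_\infty$, so that $\deg E_0\ge b$. We use three standard facts about $\Gamma$.

* By adjunction, its dualising sheaf is $\mathcal O_\Gamma(\nu-2,\mu-2)$.
* The regular differentials on its normalisation form the subsheaf obtained by multiplying the dualising sheaf by the conductor ideal.
* Every section of $\mathcal O_\Gamma(\nu-1,\mu-2+b)$ lifts to $\mathbb P^1\times\mathbb P^1$, since $H^1(\mathcal O(-1,b-2))=0$.

Let $\eta_0$ be the generator of the dualising sheaf on the affine part of $\Gamma$ given by adjunction. Take $\eta\in\Omega(E_0)$ and extend it by zero to the other components. By these facts,
$$\eta=F(\theta,Y)\,\eta_0,$$
where $F$ is a polynomial of bidegree at most $(\nu-1,\mu-2+b)$. Moreover, $F$ vanishes on the other components and at the affine singular points of $\Gamma$. In particular, $F$ vanishes on $B\setminus B'$.

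We have $\nu+d\le C$ and $\mu+b\le r$. So by (9), the functional
$$\Lambda(\eta)=\sum_{a\in B'}\gamma(a)\,(\eta/\eta_0)(a)$$
vanishes on the space
$$\Omega(E_0)\prod_{l=0}^{s-1}[X^{p^l}]_d\prod_{l=0}^{s'-1}[X'^{\,p^l}]_d. \tag{11}$$

Put $N=n-\kappa^2$. The function $X'^{\,p^{s'}}-Y$ is nonzero, because $\deg Y\le\kappa^2<p^L<p^{s'}$. It vanishes on $B'$, and its degree is at most $\sigma'p^{s'}+\kappa^2$. Hence $\sigma'p^{s'}\ge N$.

**We claim that $\sigma p^s<N$.** Suppose not. Make a list of the functions $X^{p^l}$ for $0\le l<s$ and $X'^{\,p^l}$ for $0\le l<s'$, each repeated $d$ times. The space (11) is obtained by multiplying $\Omega(E_0)$ by $[\varphi]_1$ for each $\varphi$ in the list.

Let $0<t\le N$, and let $l\ge0$ be least with $\sigma p^l\ge t$. Then $l\le s$. So the listed powers of $X$ of degree less than $t$ have total degree
$$d\sigma(1+p+\dots+p^{l-1})=\frac{\sigma p^l-\sigma}2\ge\frac{t-\sigma}2 .$$
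The same holds for $X'$, with $\sigma'$ in place of $\sigma$. Thus the listed functions of degree less than $t$ have total degree at least $t-\kappa\tau$.

Starting from $E_0$, apply (10) to the listed functions of degree less than $N$, in order of increasing degree. When we reach a function of degree $t$, the current divisor has degree at least $b+t-\kappa\tau>t$. So (10) applies at every step.

It follows that (11) contains $\Omega(E)$ for a divisor $E$ with support disjoint from $B'$ and
$$\deg E\ge b+N-\kappa\tau>n .$$
By Riemann–Roch, evaluation $\Omega(E)\to k^{B'}$ is surjective. Since $\Lambda$ vanishes on $\Omega(E)$, we get $\gamma=0$ on $B'$. This contradiction proves the claim.

Consequently $\sigma<q/p^s\le p^{3L}$. The functions $X,Y$ on $\mathcal K$ therefore satisfy a nonzero polynomial relation of bidegree at most $(\kappa^2,p^{3L})$. Since $\xi=x^{p^i}$ with $i<L$, the set $B'$ lies on a plane curve whose degree is bounded in terms of $p$. One irreducible component of that curve contains at least $\delta(p)\,q$ of these points, for some $\delta(p)>0$.

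This completes the proof of Proposition 4. ∎

## 5. Proof of Theorem 2

We use the following standard consequence of Weil's bound.

**(W)** Let $\Gamma$ be an absolutely irreducible plane curve over $\mathbb F_q$ of degree at most $\beta$. Let $f_1,\dots,f_l$ be polynomials over $\mathbb F_q$ of degree at most $2$, such that no nonempty product of distinct $f_i$ is a square in $k(\Gamma)$. Then the number of rational points of $\Gamma$ at which every $f_i$ is a square in $\mathbb F_q$ is $2^{-l}q+O_{\beta,l}(\sqrt q)$.

Choose $\epsilon\ne0$ with $\epsilon^q=-\epsilon$, and write $X=u+\epsilon v$ and $Y=u-\epsilon v$. In the coordinates $(u,v)$, the points $(a,\bar a)$ with $a\in\mathbb F_{q^2}$ are exactly the $\mathbb F_q$-rational points. For $z\in\mathbb F_{q^2}$, the polynomial
$$f_z=(X-z)(Y-\bar z)$$
is defined over $\mathbb F_q$. Its value at $(a,\bar a)$ is the norm of $a-z$. This is a square in $\mathbb F_q$ exactly when $a-z$ is a square in $\mathbb F_{q^2}$.

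Let $A$ be a clique with $|A|\ge h$. By Proposition 4, an irreducible curve $\Gamma$ of bounded degree contains at least $\delta q$ points of $A$.

### The curve is a line or a circle

By Bézout's theorem, $\Gamma$ equals its Frobenius conjugate, so it is defined over $\mathbb F_q$. Conjugation interchanges $X$ and $Y$. These functions therefore have the same degree $\beta_1\ge1$ on $\Gamma$. One of them is separable, since they generate the function field, and hence both are.

Call $z\in A$ *useful* if $\Gamma$ has a smooth affine point $P_z$ at which $X-z$ has a simple zero and $Y\ne\bar z$. For all but $O(1)$ values of $z$, the fibre $X=z$ consists of $\beta_1$ distinct smooth affine points. Any such $z\in A$ is useful, unless $\beta_1=1$ and $z$ lies on $\Gamma$.

Fix $l$ with $2^{-l}<\delta$. If the number of useful points exceeds a suitable constant, we can choose useful points $z_1,\dots,z_l$ greedily so that $f_{z_i}(P_{z_j})\ne0$ for $i<j$. This is possible because each earlier choice excludes only $O(1)$ later ones.

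Every nonempty product of distinct $f_{z_i}$ then has a simple zero at $P_{z_j}$, where $j$ is its largest index. By (W), $\Gamma$ contains at most $2^{-l}q+O(\sqrt q)$ points of $A$. This is a contradiction for large $q$.

So there are only $O(1)$ useful points. It follows that $\beta_1=1$, and that
$$\Gamma\text{ contains at least }h-O(1)\text{ points of }A. \tag{12}$$
An irreducible curve of bidegree $(1,1)$ defined over $\mathbb F_q$ is either a line or a circle $(X-z_0)(Y-\bar z_0)=\rho$ with $\rho\in\mathbb F_q^*$.

### The case of a line

Two points of $A$ lie on $\Gamma$. After an automorphism of the graph we may assume that they are $0$ and $1$, so the line is $\mathbb F_q$. Suppose that $A$ contains a point $z\notin\mathbb F_q$.

If $z'\in A\setminus\mathbb F_q$ and $z'\notin\{z,\bar z\}$, then $f_z$ and $f_{z'}$ restrict on $\Gamma$ to coprime separable quadratics. By (W), $|A\cap\mathbb F_q|\le q/4+O(\sqrt q)$, contrary to (12). Hence $A$ consists of $z$, some neighbours of $z$ in $\mathbb F_q$, and possibly $\bar z$.

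Since $(z-\bar z)^{q-1}=-1$, the vertices $z$ and $\bar z$ are adjacent exactly when $h$ is even, that is, when $q\equiv3\pmod4$. So $A$ is contained in a clique of type I.

### The case of a circle

Translate so that $\Gamma$ is $XY=\rho$, and fix $w\in A$ on $\Gamma$. Suppose that some nonzero $z\in A$ does not lie on $\Gamma$. On $\Gamma$ we have
$$f_w=-\bar w\,\frac{(X-w)^2}{X},\qquad f_z=-\bar z\,\frac{(X-z)(X-\rho/\bar z)}{X}.$$
The elements $0$, $z$ and $\rho/\bar z$ are distinct, so none of $f_w$, $f_z$, $f_wf_z$ is a square in $k(\Gamma)$. Again (W) contradicts (12). Thus every point of $A$ other than $0$ lies on $\Gamma$.

For distinct $a,a'$ on $\Gamma$ we have $(a-a')^{q-1}=-\rho/(aa')$. So they are adjacent exactly when
$$(aa')^h=(-\rho)^h.$$
Since at least three points of $A$ lie on $\Gamma$, all of them have the same $h$-th power $w^h$, and $w^{2h}=(-\rho)^h$. As $\rho=w^{q+1}$, the last equation gives $w^{(q^2-1)/2}=(-1)^h$.

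Therefore $w$ is a square, equivalently $0$ is adjacent to $w$, exactly when $q\equiv3\pmod4$. So $A$ is contained in a clique of type II. ∎

**Proof of the Corollary.** A maximal clique contained in a line is the whole line. All three statements now follow from Theorem 1 with $m=2$, Theorem 2, and the known maximal cliques of types I and II. ∎
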